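\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\D}{\Delta_f}
\newcommand{\na}{\nabla}

\begin{document}

\title[Exponential curvature decay of steady solitons]{A short proof of exponential curvature decay for steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Chan: a complete non Ricci flat gradient steady Ricci soliton whose potential $f$ is bounded above and whose curvature satisfies $\limsup_{r\to\infty}r|Rm|<\frac15$ has $|Rm|\leq Ce^{-r}$. A single application of the maximum principle gives $|Rm|\leq Ce^{f}$, with no assumption on $f$. The potential is then compared with the distance by means of the triangle inequality.
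\end{abstract}

\maketitle

\section{Introduction}

A gradient steady Ricci soliton $(M^n,g,f)$ consists of a connected Riemannian manifold and a smooth function $f$, the potential, such that
\begin{equation}\label{soliton}
\Ric+\na^2f=0.
\end{equation}
Such metrics generalize Ricci flat metrics. They move by diffeomorphisms under Hamilton's Ricci flow \cite{Hamilton-1982} and occur as models of its singularities \cite{Hamilton-1995}. We write $S$ for the scalar curvature and $r$ for the distance from a fixed point $p_0$. A complete steady soliton which is not Ricci flat will always be scaled so that $S+|\na f|^2=1$.

The two basic examples behave quite differently at infinity: the curvature of the cigar soliton is of order $e^{-r}$, while that of the Bryant soliton is of order $r^{-1}$ (see \cite{Chowetal-2007}). Using Green's function estimates, Munteanu-Sung-Wang showed that there is a gap between these rates.

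\begin{thm}\cite{MunteanuSungWang-2019}
If a complete non Ricci flat gradient steady Ricci soliton $(M^n,g,f)$ has $\sup_Mf<\infty$ and $r|Rm|\to0$ at infinity, then $|Rm|\leq C(1+r)^{3(n+1)}e^{-r}$ for some constant $C$.
\end{thm}

Chan weakened the decay hypothesis and removed the polynomial factor. The purpose of this paper is to give a simpler proof of his result.

\begin{thm}\cite[Theorem 2]{Chan-2019}\label{main}
If a complete non Ricci flat gradient steady Ricci soliton $(M^n,g,f)$, $n\geq2$, satisfies
$$\sup_Mf<\infty\quad\text{and}\quad\limsup_{r\to\infty}r|Rm|<\frac15,$$
then for some constant $C>0$,
$$|Rm|\leq Ce^{-r}\quad\text{on }M.$$
\end{thm}

\begin{remark}
Our proof also shows that $|Rm|\leq Ce^f$ holds without the hypothesis $\sup_Mf<\infty$. That hypothesis serves only to pass from $e^f$ to $e^{-r}$.
\end{remark}

The proof in \cite{Chan-2019}, which adapts a method of Deruelle \cite{Deruelle-2017}, has four steps. With $v=-f$, a study of the flow of $\na f/|\na f|^2$ first shows that $v\to\infty$. A barrier argument for the operator $\Delta_{f+2\alpha\ln v}$ gives $|Rm|\leq C(1+v^2)e^{-v}$. A second one, for $\Delta_{f-2/v}$, removes the factor $1+v^2$. Finally, another integration along the flow compares $v$ with $r$. For subsequent results on exponential decay under other hypotheses, see Chan-Zhu \cite{ChanZhu-2021} and Hsiao \cite{Hsiao-2026}.

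Like Chan, we start from the inequality $\D u\geq-u^2$ for $u=5|Rm|$, and we bound $u$ by a multiple of $e^f$ before comparing $f$ with $r$. The simplification comes from the fact that $h=e^f/(1+e^f)$ satisfies the opposite inequality $\D h\leq-h^2$ on $\{f\leq0\}$. By convexity, $w=u-\delta h$ then satisfies almost the same inequality as $u$ when $\delta$ is small, and one minimum point computation with $1/w$ shows that $w\leq0$. This yields the sharp rate at once, so neither the properness of $f$ nor a preliminary decay estimate is needed. The comparison of $f$ with $r$ is made without any flow.

Two of the devices we use have precedents. Chow-Lu-Yang \cite{ChowLuYang-2011} bounded $S$ from below using a barrier built from $e^f$ and $e^{2f}$, and $h=e^f-e^{2f}+\cdots$ is an upper barrier of the same kind. Our estimate of $f$ uses the penalization by distance of Ekeland's variational principle \cite{Ekeland-1974}, in the spirit of the coercivity theorem of \v{C}aklovi\'c-Li-Willem \cite{CaklovicLiWillem-1990}.

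Section 2 recalls the standard soliton identities, which are the only outside results on solitons that we use. The potential is estimated in Section 3, and Theorem \ref{main} is proved in Section 4.

\section{Preliminaries and notations}

From now on $(M^n,g,f)$ is a complete non Ricci flat gradient steady Ricci soliton. We put $\D=\Delta-\na_{\na f}$ and, in an orthonormal frame, $|Rm|^2=\sum R_{abcd}^2$.

By a theorem of Chen \cite{Chen-2009}, $S\geq0$. Since $\D S=-2|\Ric|^2$ (see \cite{Chowetal-2007}) and $g$ is not Ricci flat, the strong maximum principle gives $S>0$. The function $S+|\na f|^2$ is constant \cite{Hamilton-1995}, and the trace of \eqref{soliton} is $\Delta f=-S$. With our scaling we therefore have
\begin{equation}\label{basic}
0<S\leq n|Rm|,\qquad|\na f|^2=1-S\leq1,\qquad\D f=-1.
\end{equation}
In particular $|Rm|$ is positive and smooth. Also $f$ has no minimum, so $M$ is noncompact.

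On a gradient steady soliton, Hamilton's evolution equation for the curvature tensor (\cite{Hamilton-1982}; see \cite[Chapter 2]{Brendle-2010} for this form of the quadratic term) reads
$$-\D R_{abcd}=R_{abpq}R_{cdpq}+2R_{apcq}R_{bpdq}-2R_{apdq}R_{bpcq}.$$
By the Cauchy-Schwarz inequality in the pair $(p,q)$, each of the three contractions has norm at most $|Rm|^2$, so $|\D Rm|\leq5|Rm|^2$. Kato's inequality gives $|Rm|\,\D|Rm|\geq\langle Rm,\D Rm\rangle$, and we obtain, as in \cite{Chan-2019},
\begin{equation}\label{Rm}
\D|Rm|\geq-5|Rm|^2.
\end{equation}

\section{An estimate on the potential function $f$}

\begin{lma}\label{potential}
Assume that $\sup_Mf<\infty$, that $S\to0$ at infinity and that $S\leq Ne^f$ for a constant $N>0$. Then $f\leq c-r$ on $M$ for some constant $c$.
\end{lma}

\begin{proof}
The function $F=f+Ne^f$ is bounded above, and by \eqref{basic},
$$|\na F|^2=(1+Ne^f)^2(1-S)\geq(1+2S)(1-S)=1+S(1-2S).$$
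Thus $|\na F|>1$ outside the compact set $K=\{S\geq\frac12\}$.

Fix $x\in M$. The function $F-d(x,\cdot)$ tends to $-\infty$ at infinity, so it attains its maximum at some point $q$. For every $y\in M$,
$$F(y)-F(q)\leq d(x,y)-d(x,q)\leq d(q,y).$$
Hence $|\na F|(q)\leq1$, and so $q\in K$. The first inequality with $y=x$ now gives
$$F(x)\leq F(q)-d(x,q)\leq\max_K(F+r)-r(x).$$
Since $f\leq F$, the lemma is proved.
\end{proof}

\begin{remark}
The second paragraph of the proof applies to any smooth $F$ such that $F-r\to-\infty$ and $|\na F|>1$ outside a compact set. If $S\to0$ and $\limsup_{r\to\infty}f/r<1$, we may take $F=f/\alpha$ with $\alpha<1$ close to $1$, and conclude that $f$ is bounded above. This recovers the observation in \cite{Chan-2019} that the condition $\limsup_{r\to\infty}f/r<1$ may replace $\sup_Mf<\infty$ in Theorem \ref{main}.
\end{remark}

\section{Proof of Theorem \ref{main}}

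The next statement is \cite[Proposition 1]{Chan-2019} for positive smooth $u$, with the coefficient of $u^2$ normalized to $1$ and with the hypothesis on $f$ removed.

\begin{prop}\label{decay}
Let $u$ be a positive smooth function on $M$ such that
$$\D u\geq-u^2\quad\text{and}\quad\limsup_{r\to\infty}ru<1.$$
Then $u\leq Ce^f$ on $M$ for some constant $C$.
\end{prop}

\begin{proof}
Choose $a$ with $\limsup_{r\to\infty}ru<a<1$, and then $\delta\in(0,1)$ so small that
\begin{equation}\label{delta}
\frac{a}{1-\delta}+\frac{\delta}{a}<1.
\end{equation}
The set $\{u\geq\delta/2\}$ is compact. Adding a constant to $f$ affects only the value of $C$, so we may assume that $f>0$ on this set. In other words,
\begin{equation}\label{small}
u<\delta/2\quad\text{on }\{f\leq0\}.
\end{equation}

Let $h=e^f/(1+e^f)$. Its derivatives as a function of $f$ are $h'=h(1-h)$ and $h''=(1-2h)h'$. On $\{f\leq0\}$ we have $h\leq\frac12$ and $h''\geq0$, so by \eqref{basic},
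$$\D h=h''|\na f|^2-h'\leq h''-h'=-2h^2(1-h)\leq-h^2.$$
Put $w=u-\delta h$. Since $u=(1-\delta)\frac{w}{1-\delta}+\delta h$, convexity of the square gives $u^2\leq\frac{w^2}{1-\delta}+\delta h^2$. Therefore
\begin{equation}\label{w}
\D w\geq-u^2+\delta h^2\geq-\frac{w^2}{1-\delta}\quad\text{on }\{f\leq0\}.
\end{equation}

We claim that the open set $\Omega=\{f<0,\ w>0\}$ is empty. Suppose it is not, and consider on $\Omega$ the function
$$G=\frac aw+f.$$
On $\{f=0\}$ we have $w=u-\delta/2<0$ by \eqref{small}. Hence $w=0$ on $\partial\Omega$, and $G\to+\infty$ at $\partial\Omega$. Moreover $w<u$ and $f\geq f(p_0)-r$, so by the choice of $a$,
$$G\geq r\Big(\frac{a}{ru}-1\Big)+f(p_0)\to+\infty\quad\text{as }r\to\infty\text{ in }\Omega.$$
It follows that $G$ attains its minimum at a point of $\Omega$. At that point $\na G=0$, so $|\na w|=w^2|\na f|/a\leq w^2/a$, and \eqref{w} gives
$$0\leq\D G=-\frac{a\,\D w}{w^2}+\frac{2a|\na w|^2}{w^3}-1\leq\frac{a}{1-\delta}+\frac{2w}{a}-1.$$
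As $2w<2u<\delta$, this contradicts \eqref{delta} and proves the claim.

Thus $u\leq\delta h\leq\delta e^f$ on $\{f<0\}$. On $\{f\geq0\}$ we have $u\leq(\sup_Mu)e^f$, and $\sup_Mu$ is finite because $u\to0$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Rm} and the curvature hypothesis, Proposition \ref{decay} applies to $u=5|Rm|$. Hence $|Rm|\leq Ce^f$. Since $S\leq n|Rm|$, we have $S\leq nCe^f$, and $S\to0$ at infinity. As $f$ is bounded above, Lemma \ref{potential} gives $f\leq c-r$. Consequently $|Rm|\leq Ce^{c}e^{-r}$ on $M$.
\end{proof}

\end{document}
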